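\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{[#1]_{\rm av}}
\begin{document}

\title{Rigorous Bounds on the Critical Behaviour of Superfluid $^4$He
in a Fractally Correlated Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive rigorous bounds on the bulk critical behaviour of the 3D XY
model of superfluid $^4$He in a quenched medium with fractal
correlations. The couplings are generated by a Gaussian field whose
correlations decay as $r^{-a}$, with $a=3-D_{\rm f}$. For any disorder
strength, and with no scaling assumption, we prove that the specific heat
exponent obeys $\alpha\le 2-4/a$. The cusp of the pure $\lambda$
transition is therefore absent for $a<1.98$, and $\alpha\le-6$ at
$D_{\rm f}=2.5$. If in addition the finite-size superfluid density at the
critical point is $O(L^{-\Omega})$, then the bulk superfluid density
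exponent obeys $\zeta\ge2\Omega/a$, and $\alpha\le2-2(2+\Omega)/a$. For
the hyperscaling value $\Omega=1$ these bounds coincide with the
perturbative exponents of Weinrib and Halperin. We also bound the
cross-over caused by a finite fractal correlation length, and prove
$\alpha\le0$ for columnar disorder.
\end{abstract}

\maketitle

The superfluid transition of bulk $^4$He is the standard example of the 3D
XY universality class. The superfluid density vanishes as
$\rho_s\sim|T-T_c|^\zeta$ with $\zeta=\nu\approx0.672$, and the specific
heat has a sharp cusp with exponent
$\alpha\approx-0.015$~\cite{campostrini}. Since $\alpha<0$, the Harris
criterion~\cite{harris} predicts that weak short-range disorder leaves
these exponents alone. Measurements of $\zeta$ in Vycor
agree~\cite{chan}.

Aerogel behaves differently. There $\zeta$ is larger, by an amount which
depends on the density of the gel, and the specific heat anomaly is also
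changed~\cite{chan,yoon}. Moon and Girvin~\cite{MG} attributed this to the
fractal correlations of the gel. They simulated an XY model with weakened
bonds on a percolation cluster of dimension $D_{\rm f}\approx2.5$ and found
an effective exponent $\zeta=0.722\pm0.005$. They argued that it persists
only while the helium correlation length is below that of the gel, and they
were unable to determine the specific heat. Later simulations on
aggregation clusters found similar shifts~\cite{vasquez,nikolaou}.

For Gaussian disorder with correlations $r^{-a}$, Weinrib and
Halperin~\cite{WH} found a new fixed point with $\nu=2/a$. With
hyperscaling this gives $\zeta=2/a$ and $\alpha=2-6/a$. Their value of
$\nu$ holds to all orders of their expansion~\cite{HN} and agrees with
simulations of line defects~\cite{MWT}, although a calculation directly in
three dimensions gave different exponents~\cite{PPF}. Much less has been
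proved. The theorem of Chayes, Chayes, Fisher and Spencer~\cite{CCFS}
bounds a finite-size scaling exponent, whose relation to bulk exponents is
a further assumption and has been questioned~\cite{PSZ}. The
Aizenman--Wehr theorem and its quantitative versions~\cite{AW,DHP} exclude
first order transitions, and reach three dimensions for random fields which
break a continuous symmetry. They do not bound higher derivatives of the
free energy. Disorder is known to smooth the bulk singularity in
one-dimensional pinning models~\cite{GT}. We know of no earlier proof that
correlated disorder removes the specific heat cusp of the 3D XY model.

We give such a proof here, and apply the method to three cases: i)
uncorrelated disorder, ii) fractal disorder, and iii) columnar disorder.
The partition function on a cube $\Lambda\subset\mathbb Z^3$ of side $N$ is
\begin{equation}
Z=\int\prod_x\frac{d\theta_x}{2\pi}\,
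\exp\sum_bK_b\cos\nabla_b\theta ,
\end{equation}
where $b$ runs over nearest neighbour bonds and $K_b\ge0$ includes the
factor $1/T$. Free boundaries are imposed by setting $K_b=0$ unless $b$
lies in $\Lambda$. The lengths $N$, $L$ and $\ell$ are always powers of
two, and $|x|=\max_i|x_i|$.

The medium is generated by a stationary Gaussian field $\phi_x$ of zero
mean and finite variance. We assume only that its structure factor
satisfies
\begin{equation}
S(q)\ge c\,(|q|+1/\xi)^{a-3},\qquad 0<a\le3,
\label{S}
\end{equation}
throughout the Brillouin zone, for some $c>0$. The case $a=3$ includes
uncorrelated disorder. A mass fractal has $S(q)\sim q^{-D_{\rm f}}$, so
that $a=3-D_{\rm f}$, and $\xi\in[1,\infty]$ is the fractal correlation
length. The coupling on the bond $b=(x,y)$ is
\begin{equation}
K_b=k_b(\psi_x,\psi_y),\qquad \psi=\phi+s,
\label{K}
\end{equation}
where $s$ is the control parameter. The $k_b$ are arbitrary measurable
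functions with $0\le k_b(\psi,\psi')\le Ce^{|\psi|+|\psi'|}$. They may
themselves be random, if independent of $\phi$.

Two examples are of interest. In the first,
\begin{equation}
K_b=T^{-1}\kappa_b\,e^{(\phi_x+\phi_y)/2},\qquad s=-\ln T,
\label{lognormal}
\end{equation}
and the control parameter is the temperature. The background
$\kappa_b\in[0,1]$ is arbitrary. It can be uniform, or it can be the
percolation cluster of Ref.~\cite{MG}. In the second example the gel is the
set $\{\psi_x<0\}$, as in level-cut models of porous media~\cite{berk}.
Bonds which touch the gel have $K_b=0.26/T$, as in Ref.~\cite{MG}, and all
others have $K_b=1/T$. Here $T$ is fixed and $s$ controls the porosity.

We write $\av{\cdot}$ for the disorder average and
$\|X\|_r=\av{|X|^r}^{1/r}$. Let $p_N(s)=N^{-3}\av{\ln Z}$, and let $p$ be
its limit, taken along a subsequence if the medium is not stationary. In
example (\ref{lognormal}) the specific heat is $p''-p'$. At a point $s_c$
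we define $2-\alpha$ as the supremum of the powers $\lambda$ for which
$p(s_c+t)$ equals a polynomial in $t$ up to $O(|t|^\lambda)$. Throughout,
$s$ lies in a bounded interval and $|t|\le1/2$. Constants $C$ may depend on
this interval, on $a$, on the order of a derivative, on a bound for the
variance of $\phi$, and on the constants in our assumptions. They never
depend on $N$, $L$, $\ell$, $\xi$ or $t$.

Our first result needs no further assumption.

\smallskip
(I) {\it Let $\xi=\infty$ and $\lambda=4/a$, and let $n$ be the largest
integer smaller than $\lambda$. The first $n$ derivatives of $p_N$ are
bounded uniformly in $N$, and
\begin{equation}
|p_N^{(n)}(s+t)-p_N^{(n)}(s)|\le C|t|^{\lambda-n},
\label{holder}
\end{equation}
with an extra factor $\ln(1/|t|)$ if $\lambda$ is an integer. The same
holds for $p$. In particular, at any critical point,}
\begin{equation}
\alpha\le2-4/a .
\label{alpha}
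\end{equation}

To state the second result we need the response to a twist. Pin the angles
on a set $P$ of sites to zero, replace $\nabla_b\theta$ by
$\nabla_b\theta-A_b$, and call the resulting partition function $Z^P(A)$.
The twist free energy is $F^P(A)=\ln\{Z^P(0)/Z^P(A)\}$. It is even in $A$,
and $F^P(\epsilon A)=\epsilon^2V^P(A)/2+O(\epsilon^4)$, where $V^P$ is the
quadratic form given by the Kubo formula
\begin{equation}
V^P(A)=\sum_bK_bA_b^2\langle\cos\nabla_b\theta\rangle
-\Bigl\langle\Bigl(\sum_bK_bA_b\sin\nabla_b\theta\Bigr)^2\Bigr\rangle .
\label{kubo}
\end{equation}
For the bulk superfluid density we take periodic boundaries, no pinned
sites, and $A_b=1/N$ on all bonds in one direction. Then
$\rho_s/T=\limsup_N\av{V}/N$.

For its finite-size counterpart, let $\tau_\ell(m)=\max(0,1-|m|/\ell)$. Let
$A_{\ell,y,i}$ be the vector potential which equals
\begin{equation}
\ell^{-1}\prod_{j\ne i}\tau_\ell(x_j-y_j)
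\label{element}
\end{equation}
on the bonds $(x,x+e_i)$ with $0\le x_i-y_i<\ell$, and vanishes elsewhere.
Define $\Upsilon_{\ell,y,i}=V^P(A_{\ell,y,i})$, using the couplings
(\ref{K}) of the infinite lattice and pinning every site outside the box
$Q_{\ell,y}=\{|x-y|<2\ell\}$. This plays the role of the dimensionless
stiffness $\rho_s\ell/T$ of finite-size scaling.

\smallskip
(II) {\it Let $\xi=\infty$. Suppose that at one point $s_c$, and for some
$\Omega\ge0$,
\begin{equation}
\|\Upsilon_{\ell,y,i}\|_2\le C\ell^{1-\Omega}
\quad\text{for all }\ell,y,i.
\label{hyp}
\end{equation}
Then $\rho_s(s_c+t)\le C|t|^{2\Omega/a}$, and the bulk exponents at $s_c$
satisfy}
\begin{equation}
\zeta\ge\frac{2\Omega}{a},\qquad\alpha\le2-\frac{2(2+\Omega)}{a}.
\label{zeta}
\end{equation}

Hyperscaling corresponds to $\Omega=1$, the value used in Ref.~\cite{MG}
for periodic boxes. Note that (\ref{hyp}) is an upper bound at a single
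temperature. No scaling function is assumed.

The idea of the proofs is as follows. We show that length scale $L$
contributes to $p$ no more than a twist free energy per unit volume, which
is at most of order $L^{-2}$. This is an inequality in the spirit of the
Josephson relation~\cite{josephson}. After the disorder average, this
contribution can change only when $s$ changes by $L^{-a/2}$, for the reason
identified in Refs.~\cite{harris,CCFS,AW}. Eliminating $L$ gives the power
$4/a$.

We begin with three inequalities which hold for any fixed couplings
$K_b\ge0$. They rest on Ginibre's duplicate variables~\cite{ginibre}. Take
two copies of the system and write their angles as $\theta=u-v$ and
$\theta'=u+v$, with $u=v=0$ on pinned sites. Independent uniform angles
$u,v$ give independent uniform angles $\theta,\theta'$.

The first inequality controls the twist free energy. We have
\begin{align}
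&Z^P(A_1-A_2)\,Z^P(A_1+A_2)=\int du\,dv\nonumber\\
&\quad\times\exp\sum_b2K_b\cos(\nabla_bu-A_{1b})\cos(\nabla_bv-A_{2b}).
\label{dup}
\end{align}
Expanding the exponential puts this in the form $\sum_mf_m(A_1)f_m(A_2)$
with real $f_m$. The Schwarz inequality, with $A_2=0$, then gives
$Z^P(A)^4\le Z^P(2A)Z^P(0)^3$, that is, $F^P(2A)\le4F^P(A)$. Hence
$F^P(A)\le4^mF^P(2^{-m}A)$, and $m\to\infty$ yields
\begin{equation}
F^P(A)\le\tfrac12V^P(A).
\label{gauss}
\end{equation}
Related Gaussian bounds appear in Ref.~\cite{RSD}.

We also need the monotonicity due to Messager, Miracle-Sol\'e and
Pfister~\cite{MMP}. Put $A_1=A_2=A/2$ in (\ref{dup}). The derivative
$\partial F^P/\partial K_b$ is obtained by inserting
$2\sin(\nabla_bu-A_b/2)\sin(\nabla_bv-A_b/2)$ in the integral and
normalizing. The result is a sum of squares. A field $h\cos\theta_x$ with
$h\ge0$ adds $2h\cos u_x\cos v_x$ to the exponent, and
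$\partial F^P/\partial h$ inserts $2\sin u_x\sin v_x$, which again gives a
sum of squares. The limit $h\to\infty$ pins the site $x$. Thus $F^P$ and
$V^P$ increase with each coupling and with the set $P$. They vanish when
$K=0$, so
\begin{equation}
0\le V^P(A)\le\sum_bK_bA_b^2 .
\label{trivial}
\end{equation}

The second inequality compares different length scales. Let
$A=\sum_jc_jA_j$, where each $A_j$ is one of the potentials $A_{\ell,y,i}$
with $y$ on a fixed grid of spacing $\ell$. Let $Q_j$ and $\Upsilon_j$ be
the corresponding box and stiffness. If $P$ meets no $Q_j$ with $c_j\ne0$,
then
\begin{equation}
V^P(A)\le192\sum_jc_j^2\,\Upsilon_j .
\label{sub}
\end{equation}
To see this, sort the terms into $3\times4^3=192$ classes according to $i$
and to $y$ modulo $4\ell$. Since $V^P$ is a non-negative quadratic form,
$V^P(A)$ is at most 192 times the sum of its values on the separate
classes. Within a class the boxes are disjoint and no bond joins two of
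them. Pinning all sites outside these boxes increases $V$ and factorizes
the partition function. So does restoring, inside the boxes, any couplings
which were set to zero outside $\Lambda$. What remains is
$\sum c_j^2\Upsilon_j$ over the class, which proves (\ref{sub}).

It is convenient to define
\begin{equation}
R_\ell(s)=\ell^{-1}\sup_{y,i}\|\Upsilon_{\ell,y,i}\|_{3/2}.
\end{equation}
By (\ref{trivial}) we always have $R_\ell\le C$. The uniform twist on the
periodic cube is a sum of $(N/\ell)^3$ potentials $A_j$ with $c_j=\ell/N$.
A fraction $O(\ell/N)$ of their boxes cross the boundary of $\Lambda$, and
for these we use (\ref{trivial}). Letting $N\to\infty$ in (\ref{sub}) gives
\begin{equation}
\rho_s(s)\le192\,T\,R_\ell(s)\quad\text{for every }\ell .
\label{rho}
\end{equation}

The third inequality is the main step. Let $I$ and $B$ be disjoint sets of
sites in the system with free boundaries, and write $Z^B=Z^B(0)$. Let
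$\chi$ be any function equal to 1 on $I$ and to 0 on $B$. We claim that
{\it an arbitrary change of the couplings inside $I$, keeping them
non-negative, changes $\ln(Z^B/Z)$ by at most}
\begin{equation}
W(I,B)=F^{I\cup B}\bigl(\tfrac\pi2\nabla\chi\bigr)
\le\tfrac{\pi^2}{8}V^{I\cup B}(\nabla\chi).
\label{local}
\end{equation}
A bond is inside $I$ if both of its ends are in $I$. In three dimensions
this bound grows like the linear size of the region, whereas the elementary
bound grows like its surface area.

For the proof, add fields $h_x\cos\theta_x+h'_x\sin\theta_x$ with
$h_x,h'_x\ge0$, and let $M$ be a product of cosines $\cos\theta_y$, with
repetitions allowed. It is known~\cite{dunlop} that
\begin{equation}
\partial\langle M\rangle/\partial h_x\ge0,\qquad
\partial\langle M\rangle/\partial h'_x\le0 .
\label{xy}
\end{equation}
Indeed, consider the four combinations
\begin{align*}
\cos\theta+\cos\theta'&=2\cos u\cos v,\\
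\cos\theta-\cos\theta'&=2\sin u\sin v,\\
\sin\theta'+\sin\theta&=2\sin u\cos v,\\
\sin\theta'-\sin\theta&=2\cos u\sin v .
\end{align*}
Both the exponent of the duplicated system and $M-M'$ are polynomials in
these with non-negative coefficients. Every monomial in
$\cos u,\sin u,\cos v,\sin v$ has a non-negative integral. Since
$\partial\langle M\rangle/\partial h_x$ is half the average of
$(M-M')(\cos\theta_x-\cos\theta'_x)$, and
$-\partial\langle M\rangle/\partial h'_x$ is half the average of
$(M-M')(\sin\theta'_x-\sin\theta_x)$, (\ref{xy}) follows.

Now $Z^B/Z$ is the limit as $h\to\infty$ of
$\langle\exp(h\sum_{x\in B}\cos\theta_x)\rangle$, divided by a
normalization which depends only on $h$ and $B$. The exponential is a
positive combination of products $M$. By (\ref{xy}) its average rises when
an infinite field pins $I$ at angle 0, and falls when an infinite field
pins $I$ at angle $\pi/2$. Denoting the latter pinning by $I^\perp$, we
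obtain
\begin{equation}
\frac{Z^{I^\perp\cup B}}{Z^{I^\perp}}\le\frac{Z^B}{Z}
\le\frac{Z^{I\cup B}}{Z^{I}} .
\label{sandwich}
\end{equation}
The couplings inside $I$ cancel from both outer ratios. Moreover
$Z^{I^\perp}=Z^I$ by rotation invariance. Thus $\ln(Z^B/Z)$ is confined to
a fixed interval of length $\ln(Z^{I\cup B}/Z^{I^\perp\cup B})$. The
substitution $\theta\to\theta+\pi\chi/2$ shows that this length is
$W(I,B)$, and (\ref{gauss}) completes the proof of (\ref{local}).

The disorder enters through a single estimate. For a finitely supported
function $f$ on the lattice let
\begin{equation}
\|f\|_S^2=\int\frac{d^3q}{(2\pi)^3}\,\frac{|\hat f(q)|^2}{S(q)} .
\end{equation}
There is a Gaussian variable $\eta_f$, linear in $f$, which has variance
$\|f\|_S^2$ and satisfies $\av{\eta_f\phi_x}=f(x)$. The Cameron--Martin
formula~\cite{janson} states that
\begin{equation}
\av{X(\psi+f)}=\av{X(\psi)\,e^{\eta_f-\|f\|_S^2/2}} .
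\label{CM}
\end{equation}
All the functions $X$ to which we apply it depend on finitely many $\psi_x$
and have finite moments, so the left side is smooth in $f$. Let $D_f$
denote its derivative in the direction $f$, at zero shift. If $g=1$ at all
sites on which $X$ depends, then $d/ds$ acts on $\av X$ as $D_g$.
Differentiating (\ref{CM}) once along $w$ and $k$ times along $g$
multiplies $X$ by $\|w\|_S\|g\|_S^k$ times a polynomial, with bounded
coefficients, in two Gaussians of unit variance. H\"older's inequality
therefore gives
\begin{equation}
\Bigl|\frac{d^k}{ds^k}D_w\av X\Bigr|\le C\|X\|_{3/2}\,\|w\|_S\,\|g\|_S^k .
\label{deriv}
\end{equation}

We shall take $w$ to be one of the weights
\begin{equation}
w_{L,z}(x)=L^{-3}\prod_{i=1}^3\tau_L(x_i-z_i),\qquad z\in\mathbb Z^3 .
\end{equation}
They satisfy $\sum_zw_{L,z}=1$ and
\begin{equation}
w_{2L,z}=\sum_{y\in\{-L,0,L\}^3}\mu_y\,w_{L,z+y},
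\label{refine}
\end{equation}
where $\mu$ is the product of the probabilities
$(\frac14,\frac12,\frac14)$ in each coordinate. Their Fourier transforms
are bounded by $\prod_i\min(1,\pi/L|q_i|)^2$. By (\ref{S}), $1/S(q)$ is at
most $C(1/L+1/\xi)^{3-a}\prod_i(1+L|q_i|)^{3-a}$. After rescaling $q$ by
$L$ the integral converges, because $a>0$, and we find
\begin{equation}
\|w_{L,z}\|_S\le CL^{-3}\Gamma_L,\qquad
\Gamma_L^2=L^a(1+L/\xi)^{3-a}.
\label{wnorm}
\end{equation}
Summing the $w_{L,z'}$ over $|z'-z|\le14L$ gives a function $g$ with
\begin{equation}
g(x)=1\ \text{ for }|x-z|\le13L,\qquad\|g\|_S\le C\Gamma_L .
\label{gnorm}
\end{equation}

We can now split the energy into contributions from different lengths. Let
$B_{L,z}=\{|x-z|\ge6L\}$ and
\begin{equation}
E_L(s)=N^{-3}\sum_zD_{w_{L,z}}\av{\ln Z^{B_{L,z}}} .
\end{equation}
A term vanishes unless the support of $w_{L,z}$ meets $\Lambda$, so for
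$L\le N$ at most $27N^3$ terms contribute. For $L=N$ the set $B_{L,z}$ in
such a term misses $\Lambda$ altogether. Since the weights sum to one,
$E_N=p_N'$. Hence we have the exact identity
\begin{equation}
p_N'=E_1+\sum_{L=1,2,4,\dots,N/2}\Delta_L,\qquad\Delta_L=E_{2L}-E_L .
\label{tele}
\end{equation}
In $E_1$ we may drop the bonds with both ends pinned, as they do not
involve $\psi_z$. A bounded number of bonds remain in each term, so by
(\ref{deriv}) every derivative of $E_1$ is bounded uniformly in $N$.

For the other terms, (\ref{refine}) and a relabelling of $z$ give
\begin{align}
\Delta_L&=N^{-3}\sum_{z,y}\mu_y\,D_{w_{L,z}}\av{X_{z,y}},\nonumber\\
X_{z,y}&=\ln(Z^{B'}/Z)-\ln(Z^{B}/Z),
\end{align}
where $B=B_{L,z}$ and $B'=B_{2L,z-y}\subset B$. Bonds with both ends in
$B'$ cancel, so $X_{z,y}$ depends only on the $\psi_x$ with $|x-z|\le13L$.
Let $I=\{|x-z|\le L\}$, and let $X^0_{z,y}$ be the value of $X_{z,y}$ when
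the couplings inside $I$ are set to zero. Every bond which touches the
support of $w_{L,z}$ is inside $I$. Thus $D_{w_{L,z}}\av{X^0_{z,y}}=0$ for
all $s$, and we may replace $X_{z,y}$ by $X_{z,y}-X^0_{z,y}$. By
(\ref{local}),
\begin{equation}
|X_{z,y}-X^0_{z,y}|\le W(I,B)+W(I,B').
\label{XW}
\end{equation}

In both terms we choose $\chi$ to be trilinear on each cell of the grid
$z+L\mathbb Z^3$, equal to 1 for $|x-z|\le3L$, and equal to 0 for
$|x-z|\ge4L$. For any $\ell\le L$ it is also trilinear on the cells of
$z+\ell\mathbb Z^3$, and therefore
\begin{equation}
\nabla\chi=\sum_{r\in z+\ell\mathbb Z^3}\sum_i
\{\chi(r+\ell e_i)-\chi(r)\}\,A_{\ell,r,i}.
\end{equation}
The coefficients are at most $\ell/L$ in magnitude. They vanish unless
$3L\le|r-z|\le4L$, so at most $C(L/\ell)^3$ are non-zero, and the
corresponding boxes meet neither $I$ nor $B$. Equations (\ref{sub}),
(\ref{local}) and (\ref{XW}) then give
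$\|X_{z,y}-X^0_{z,y}\|_{3/2}\le CLR_\ell$. Inserting this in (\ref{deriv}),
and using (\ref{wnorm}) and (\ref{gnorm}), we arrive at
\begin{equation}
|\Delta_L^{(k)}(s)|\le CL^{-2}\,\Gamma_L^{k+1}R_\ell(s),
\qquad k\ge0,\ \ \ell\le L .
\label{master}
\end{equation}
Both results follow from this estimate.

For (I) we put $\Gamma_L=L^{a/2}$ and $R_\ell\le C$, so that
\begin{equation}
|\Delta_L^{(k)}|\le CL^{(k+1-\lambda)a/2}
\label{power}
\end{equation}
with $\lambda=4/a$. For $k\le n-1$ the sum over $L$ is a convergent
geometric series, which bounds the first $n$ derivatives of $p_N$. The
cases $k=n-1$ and $k=n$ bound the left side of (\ref{holder}) by
\begin{equation}
C|t|+C\sum_LL^{(n-\lambda)a/2}\min(1,|t|L^{a/2}).
\end{equation}
Splitting the sum at $L=|t|^{-2/a}$ gives (\ref{holder}), with a logarithm
when $\lambda=n+1$. The Arzel\`a--Ascoli theorem carries the bounds over to
$p$, and Taylor's theorem gives (\ref{alpha}).

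For (II) we first carry the hypothesis (\ref{hyp}) away from $s_c$. The
stiffness $\Upsilon=\Upsilon_{\ell,y,i}$ depends only on the $\psi_x$ with
$|x-y|\le2\ell$. Take $g$ as in (\ref{gnorm}) at scale $\ell$, centred on
$y$. Equation (\ref{CM}) with $f=tg$, and H\"older's inequality, give
\begin{equation}
\av{\Upsilon(s_c+t)^{3/2}}\le\av{\Upsilon(s_c)^2}^{3/4}\,
e^{3t^2\|g\|_S^2/2}.
\end{equation}
Consequently
\begin{equation}
R_\ell(s_c+t)\le C\ell^{-\Omega}\quad\text{whenever }|t|\Gamma_\ell\le1 .
\label{window}
\end{equation}
Choose the largest $\ell$ with $|t|\ell^{a/2}\le1$. Then (\ref{rho}) gives
$\rho_s(s_c+t)\le C|t|^{2\Omega/a}$.

To bound $\alpha$, keep this $\ell$, set $\lambda=2(2+\Omega)/a$, and let
$n$ again be the largest integer smaller than $\lambda$. Apply
(\ref{master}) and (\ref{window}) with $L$ in place of $\ell$. This shows
that (\ref{power}) holds with the new $\lambda$ at $s_c$ for all $L$, and
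on the whole segment from $s_c$ to $s_c+t$ for $L\le\ell$. For $L>\ell$ the
same equations give $|\Delta_L(s_c+t)|\le CL^{a/2-2}\ell^{-\Omega}$. Let
$\Pi_L(t)$ be the Taylor polynomial of $\Delta_L$ at $s_c$, of degree
$n-1$. The coefficients of $\sum_L\Pi_L$ are bounded uniformly in $N$.
Treating $L\le\ell$ and $L>\ell$ separately,
\begin{align}
\sum_L|\Delta_L(s_c+t)-\Pi_L(t)|
&\le C|t|^n\sum_{L\le\ell}L^{(n+1-\lambda)a/2}\nonumber\\
&\quad+C\sum_{k=0}^{n-1}|t|^k\ell^{(k+1-\lambda)a/2}.
\end{align}
The right side is $O(|t|^{\lambda-1})$, with a logarithm when
$\lambda=n+1$. The Taylor remainder of $E_1$ is $O(|t|^n)$, which is no
larger. We integrate (\ref{tele}) over $s$ and let $N\to\infty$ along a
subsequence on which the coefficients converge. Then $p(s_c+t)$ equals a
polynomial up to $O(|t|^\lambda\ln(1/|t|))$, which completes the proof of
(II).

Consider first uncorrelated disorder, $a=3$. Result (I) excludes a latent
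heat and gives $\alpha\le2/3$. Result (II) with $\Omega=1$ gives
$\alpha\le0$ and $\zeta\ge2/3$. The Harris inequality thus holds for the
bulk singularities as soon as the dimensionless stiffness is bounded at the
critical point. The exponent measured in Vycor lies just above this bound.

For fractal disorder the conclusions are much stronger. By (I) the specific
heat is continuous for $a<2$, and it has a continuous derivative for
$a<4/3$. The accepted pure value $\alpha\approx-0.015$ is excluded for all
$a<1.98$, however weak the disorder. At $D_{\rm f}=2.5$ we have
$\alpha\le-6$, and at $D_{\rm f}=1.8$ we have $\alpha\le-4/3$. With
$\Omega=1$, (II) gives $\zeta\ge4$ and $\zeta\ge5/3$ in these two cases.
These bounds lie far from the exponents seen in experiments and simulations.
The value $\zeta=0.722$ corresponds through hyperscaling to
$\alpha=-0.17$, which (I) rules out as an asymptotic exponent in any of our
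models with $a<1.84$. This supports the view of Ref.~\cite{MG} that it is
an effective exponent.

A real gel has finite $\xi$, and (\ref{master}) also controls the resulting
cross-over. For $L\le\xi$ we still have $\Gamma_L\le CL^{a/2}$. The part of
(\ref{tele}) with $L\le\xi$ therefore obeys all the bounds which (I) gives
for $p_N'$, with constants independent of $\xi$. For $L>\xi$ we have
$\Gamma_L^2\le C\xi^{a-3}L^3$, so the remainder satisfies
\begin{equation}
\sum_{L>\xi}|\Delta_L|\le C\xi^{a/2-2}=C\,t_\times^{4/a-1},
\qquad t_\times=\xi^{-a/2}.
\end{equation}
Hence the energy differs from a polynomial by $O(|t|^{4/a-1})$, up to the
same logarithm, for all $|t|\ge t_\times$. A sharper singularity can
survive only in this remainder, which is uniformly small. Under the
hypothesis (\ref{hyp}), Eqs.~(\ref{rho}) and (\ref{window}) give
\begin{equation}
\rho_s(s_c+t)\le\frac{C}{\xi^{\Omega}}
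\begin{cases}
(|t|/t_\times)^{2\Omega/a}, & |t|\ge t_\times,\\
(|t|/t_\times)^{2\Omega/3}, & |t|\le t_\times .
\end{cases}
\end{equation}
The bound passes from the fractal exponent to the uncorrelated one at the
point where it is of order $\xi^{-\Omega}$.

The method also applies to columnar defects, for which the field $\phi$
does not depend on $x_3$. Let $\phi$ be defined on $\mathbb Z^2$, with
$S(q)\ge c|q|^{a-2}$ and $0<a\le2$. Repeat the argument with
two-dimensional weights $w_{L,z}$, and with $I$, $B$ and $\chi$ independent
of $x_3$. Now $\|w_{L,z}\|_S\le CL^{a/2-2}$ and $\|g\|_S\le CL^{a/2}$.
There are $O(N^2)$ values of $z$, each term of $E_1$ involves $O(N)$ bonds,
and (\ref{trivial}) and (\ref{local}) give $\|W\|_{3/2}\le CN$. So
(\ref{power}) again holds with $\lambda=4/a$, and with it all of (I). For
independent columns $a=2$, and
\begin{equation}
|p'(s+t)-p'(s)|\le C|t|\ln(1/|t|).
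\end{equation}
In this case the Harris inequality $\alpha\le0$ follows with no scaling
hypothesis at all.

In conclusion, we have proved that Gaussian-generated disorder with fractal
correlations removes the $\lambda$ cusp of the 3D XY model, and that
$\alpha\le2-4/a$. If the dimensionless stiffness is bounded at the critical
point, the Weinrib--Halperin values become bounds on the bulk exponents,
$\zeta\ge2/a$ and $\alpha\le2-6/a$. We have not proved that hypothesis, so
the bound on $\zeta$ is conditional, and we have no inequalities in the
opposite direction. For the gel with two bond strengths our exponents refer
to the porosity rather than the temperature. Finally, the percolation
cluster of Ref.~\cite{MG} is covered only when it is accompanied by a
Gaussian component, which may be arbitrarily weak. The bare cluster remains
an open problem.

\end{document}
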